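\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\col}{col}

\title{The Dinski--Zhu bound for the game chromatic number is sharp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the graph colouring game, two players alternately extend a proper partial colouring of a graph from a fixed palette. One wants every vertex to be coloured, and the other wants to prevent this. The game chromatic number is the least palette size with which the former can win. Dinski and Zhu proved in 1999 that it is at most $k(k+1)$ for graphs of acyclic chromatic number $k$. We show that this bound is attained for every $k\ge3$, even by bipartite graphs of arbitrarily large girth. More generally, for $k\ge3$ and $w\ge1$, we prove that the largest game chromatic number of a properly $k$-coloured graph whose bicoloured subgraphs have treewidth at most $w$ is exactly $k(w(k-1)+2)$. Our examples also show that Bradshaw's extension of the Dinski--Zhu theorem is best possible.
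\end{abstract}

\section{Introduction}

\subsection{The colouring game and acyclic colourings}

The graph colouring game of \citet{bodlaender} is played by Alice and Bob on a finite simple graph $G$ with a palette of $q$ colours. The players move alternately, starting with Alice. A move gives an uncoloured vertex a colour that does not occur on its neighbours. Alice wins if all vertices get coloured, and Bob wins as soon as all $q$ colours occur on the neighbours of some uncoloured vertex. The \emph{game chromatic number} $\chi_g(G)$ is the least $q$ for which Alice has a winning strategy.

Given a proper $k$-colouring of $G$, a \emph{bicoloured subgraph} is a subgraph induced by two of its colour classes. The colouring is \emph{acyclic} if all bicoloured subgraphs are forests. The \emph{acyclic chromatic number} $\chi_a(G)$ is the least $k$ for which $G$ has an acyclic $k$-colouring.

\subsection{Motivation}

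The chromatic number gives no upper bound for $\chi_g$, which is already unbounded on bipartite graphs. On the other hand, $\chi_g$ is bounded on many sparse classes. Its maximum on forests is $4$ \citep{bodlaender,faigle}, it is at most $3w+2$ on graphs of treewidth $w$ \citep{zhupseudo}, and \citet{kt94} showed that it is at most $33$ on planar graphs. The following theorem accounts for boundedness in all three cases at once.

\begin{theorem}[\citet{dinskizhu}]\label{thm:DZ}
If $\chi_a(G)\le k$, then $\chi_g(G)\le k(k+1)$.
\end{theorem}

In its standard applications, Theorem~\ref{thm:DZ} is far from tight. Planar graphs are acyclically $5$-colourable \citep{borodin}, so it gives $30$, whereas \citet{zhurefined} obtained $17$. For graphs of treewidth $w$ it gives a quadratic bound in place of a linear one. For the Cartesian product of two forests it gives $12$ \citep{bartnicki}, which \citet{zhucartesian} lowered to $10$. As for lower bounds, \citet{faigle} found interval graphs with clique number $k$ and $\chi_g\ge 2k-2$. These have $\chi_a=k$, since every proper colouring of a chordal graph is acyclic. We know of no earlier lower bound that is superlinear in $k$.

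\citet{bradshaw} extended Theorem~\ref{thm:DZ} by means of the \emph{Bob marking game}. Here the players alternately mark unmarked vertices of a graph $H$, starting with Bob. Bob's marks are blue and Alice's are red. Let us call $H$ \emph{$t$-reactive} if Alice has a strategy with two properties: no unmarked vertex ever has more than $t-1$ blue neighbours, and any unmarked vertex with $t-1$ blue neighbours after a move by Bob is marked by her immediately. Forests are $3$-reactive, so the next result contains Theorem~\ref{thm:DZ}.

\begin{theorem}[{\citet[Theorem 2.1]{bradshaw}}]\label{thm:bradshaw}
If $G$ has a proper $k$-colouring whose bicoloured subgraphs are all $t$-reactive, then $\chi_g(G)\le k((k-1)(t-2)+2)$.
\end{theorem}

Bradshaw deduced the bound $k(3w(k-1)+2)$ when the bicoloured subgraphs have treewidth at most $w$, and the bound $k(15k-13)$ when they are planar. He raised the question of whether the bounds obtained by this method, including Theorem~\ref{thm:DZ}, are optimal \citep[end of Section 2]{bradshaw}.

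\subsection{Our results}

We show that Theorem~\ref{thm:DZ} cannot be improved by even one colour for any $k\ge3$.

\begin{theorem}[main result]\label{thm:main}
For all integers $k\ge3$ and $\gamma\ge3$, there is a bipartite graph $G$ of girth at least $\gamma$ with
\[
\chi_a(G)=k\qquad\text{and}\qquad\chi_g(G)=k(k+1).
\]
\end{theorem}

The graphs with $\chi_a\le2$ are the forests. Hence the largest game chromatic number of a graph with acyclic chromatic number $k$ is now known for every $k$: it is $1$ for $k=1$, it is $4$ for $k=2$, and it is $k(k+1)$ otherwise. The parts of the proof fit together as follows.

\begin{proof}[Proof (overview)]
In Section~\ref{sec:frames} we define a class of graphs called $(k,w)$-frames. By Lemma~\ref{lem:frames}, every $(k,1)$-frame is bipartite and acyclically $k$-colourable. In Section~\ref{sec:bob} we describe a family of positions on frames from which Bob wins (Lemma~\ref{lem:loaded}). In Section~\ref{sec:girth} we construct a $(k,1)$-frame $G$ of girth at least $\gamma$ on which he can reach such a position whenever $q<k(k+1)$ (Proposition~\ref{prop:girth}). Thus $\chi_a(G)\le k$ and $\chi_g(G)\ge k(k+1)$. Theorem~\ref{thm:DZ} forces equality in both.
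\end{proof}

In the strategy of Dinski and Zhu, Alice reserves $k+1$ colours for each class of an acyclic colouring. Our proof shows that Bob can force such a division of the palette on her. He goes through the colours one at a time and blocks each of them on selected vertices of all classes but one. Whichever class Alice protects, Bob has prepared vertices in that class on which any prescribed $k-1$ further colours are blocked. Since these vertices need two available colours to survive, each class must be protected at least $k+1$ times.

Bob's basic move is to attack two vertices at once through a common neighbour. This device is familiar from examples with bounded acyclic chromatic number and unbounded game colouring number (cf.\ \citealp{kt01,bartnicki}). What is new is its use to divide the palette among the classes.

The argument also gives an exact answer in Bradshaw's setting.

\begin{theorem}\label{thm:general}
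Let $k\ge3$ and $w\ge1$, and let $\mathcal H$ be one of the following classes.
\begin{enumerate}[(i)]
\item The graphs of treewidth at most $w$.
\item The graphs of two-colouring number at most $w+1$ (see Section~\ref{sec:alice}).
\item The $(w+2)$-reactive graphs.
\end{enumerate}
Among the graphs with a proper $k$-colouring whose bicoloured subgraphs all lie in $\mathcal H$, the largest game chromatic number is exactly $k(w(k-1)+2)$.
\end{theorem}

Part (iii) says that Theorem~\ref{thm:bradshaw} is sharp for all $k,t\ge3$. Part (i) replaces the coefficient $3w$ in Bradshaw's treewidth bound by the optimal coefficient $w$. His bound for planar bicoloured subgraphs can be lowered as well.

\begin{corollary}\label{cor:planar}
Let $k\ge3$. If $G$ has a proper $k$-colouring whose bicoloured subgraphs are planar, then $\chi_g(G)\le k(7k-5)$.
\end{corollary}

Finally, the quadratic growth persists for \emph{star colourings}, that is, proper colourings whose bicoloured subgraphs are disjoint unions of stars.

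\begin{corollary}\label{cor:star}
For $k\ge4$, the largest game chromatic number of a graph with a star $k$-colouring lies between $k(k-1)$ and $k(k+1)$.
\end{corollary}

\subsection{Organisation}

Section~\ref{sec:frames} introduces frames. Section~\ref{sec:bob} contains Bob's strategy and explicit extremal graphs, and Section~\ref{sec:girth} contains the examples of large girth. In Section~\ref{sec:alice} we turn to Alice and prove Theorem~\ref{thm:general} and the two corollaries. Section~\ref{sec:further} lists some remaining questions.

\section{Notation and frames}\label{sec:frames}

We write $[n]=\{1,\dots,n\}$ and take $[q]$ as the palette. From now on, the word \emph{colour} refers to the game, and the parts of a fixed proper $k$-colouring are called \emph{classes}. A vertex \emph{sees} a colour if one of its neighbours has that colour.

We use the standard description of treewidth by elimination orderings. A graph $H$ has treewidth at most $w$ if and only if it is a spanning subgraph of a graph $H'$ whose vertices can be ordered so that the earlier neighbours of each vertex form a clique of size at most $w$ in $H'$. The graphs of treewidth at most $1$ are the forests.

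A \emph{branch} of a rooted forest is the vertex set of a path from a root to a vertex without children. The roots are on \emph{level} $1$, their children are on level $2$, and so on.

\begin{definition}\label{def:frame}
Let $k\ge3$ and $w\ge1$. A \emph{$(k,w)$-frame} is a graph $G$ whose vertex set is partitioned into sets $A_1,\dots,A_k$ of \emph{anchors}, sets $T_1,\dots,T_k$ of \emph{targets} and a set of \emph{links}. Each $A_h$ is the vertex set of an auxiliary rooted forest $F_h$ in which every branch has $w$ vertices. The edges of $G$ satisfy the following conditions.
\begin{enumerate}[(i)]
\item For $h\ne i$, the neighbours in $A_h$ of any target in $T_i$ form a branch of $F_h$.
\item Every link has exactly two neighbours, one in $T_i$ and one in $T_j$ for some $i\ne j$. We say that it \emph{joins} these targets.
\item There are no other edges. In particular, the edges of $F_h$ are not edges of $G$.
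\end{enumerate}
\end{definition}

For Theorem~\ref{thm:main}, only the case $w=1$ is needed. The forests $F_h$ then consist of isolated roots, and (i) says that each target in $T_i$ has exactly one neighbour in each $A_h$ with $h\ne i$.

\begin{lemma}\label{lem:frames}
Every $(k,w)$-frame is bipartite and has a proper $k$-colouring whose bicoloured subgraphs have treewidth at most $w$.
\end{lemma}

\begin{proof}
Every edge has exactly one end that is a target, so the frame is bipartite. Put $A_i\cup T_i$ into class $i$. Put a link joining $T_i$ to $T_j$ into any class other than $i$ and $j$, which is possible as $k\ge3$. This is a proper $k$-colouring.

Let $H$ be induced by classes $i$ and $j$. A link and its two neighbours lie in three different classes, so links have degree at most $1$ in $H$. The anchors adjacent in $H$ to a given target form a single branch of $F_i$ or $F_j$. Obtain $H'$ from $H$ by turning every branch of $F_i$ and $F_j$ into a clique. List the anchors first, by non-decreasing level, then the targets, and then the links. The earlier neighbours in $H'$ of an anchor are its proper ancestors, those of a target form a branch, and a link has at most one. In each case they form a clique of size at most $w$.
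\end{proof}

\section{Strategies for Bob}\label{sec:bob}

\subsection{Preparations}

Fix $k\ge3$ and $w\ge1$, and set
\begin{equation}\label{eq:constants}
s=w(k-1),\qquad Q=k(s+2),\qquad R=k2^Q,\qquad B=(R+2)^Q.
\end{equation}
We consider the game on a $(k,w)$-frame with $q$ colours, where $q$ is any integer with $1\le q<Q$. When describing Bob's strategy, we assume that he has not already won. Nothing in this section or the next depends on which player starts.

A \emph{type} is a pair $(i,S)$ with $i\in[k]$, $S\subseteq[q]$ and $|S|\le s$. We call $i$ its \emph{class}. There are at most $R$ types.

\begin{definition}\label{def:loaded}
Let $a$ be a positive integer. A position with Bob to move is \emph{$a$-loaded} if the following conditions hold.
\begin{enumerate}[({L}1)]
\item For every type $(i,S)$, at least $RBa$ uncoloured targets in $T_i$ see all colours in $S$.
\item For all $i\ne j$ and all sets $X\subseteq T_i$ and $Y\subseteq T_j$ of size $a$, more than $2Ba$ uncoloured links join a vertex of $X$ to a vertex of $Y$.
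\end{enumerate}
\end{definition}

Bob will reach a loaded position by colouring anchors, and will then win by colouring links. Call an anchor \emph{fresh} if it and all its neighbours are uncoloured. A fresh anchor may be given any colour.

\begin{observation}\label{obs:fresh}
On each level of each forest $F_h$, a single move causes at most one anchor to stop being fresh.
\end{observation}

Indeed, colouring an anchor affects no other anchor, colouring a target affects at most one branch of $F_h$, and colouring a link affects no anchor.

\subsection{The strategy in a loaded position}

\begin{lemma}\label{lem:loaded}
Bob wins from every $a$-loaded position.
\end{lemma}

\begin{proof}
A \emph{round} consists of a move by Bob and Alice's reply. For $0\le c\le q$, put
\[
m_c=a(R+2)^{q-c},
\]
so that $m_q=a$ and $m_0\le Ba$. For each type $\sigma=(i,S)$, Bob selects a set $X_\sigma\subseteq T_i$ of $m_0$ uncoloured targets that see all colours in $S$. There are at most $R$ types, and each has at least $Rm_0$ candidates by (L1). Hence he can choose these sets greedily to be pairwise disjoint.

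The sets $X_\sigma$ will only shrink. Bob will never colour a target, and a target coloured by Alice is removed at once from every set that he maintains. Thus these sets always consist of uncoloured vertices.

Bob plays in stages $1,\dots,q$. In stage $c$ he uses only colour $c$, and at its end he names a class $o(c)\in[k]$, the \emph{owner} of $c$. We show that after stage $c$ it is his turn and the following invariants hold.
\begin{enumerate}[(a)]
\item Every set $X_\sigma$ has size $m_c$.
\item Every vertex of $X_{(i,S)}$ sees all colours in $S$ and all colours $b\in[c]$ with $o(b)\ne i$.
\item At most $m_0-m_c$ rounds have been played since the loaded position.
\end{enumerate}
They hold for $c=0$. Let $c\ge1$ and assume that they hold for $c-1$.

\paragraph{The rule for stage $c$.}
For every type $\sigma$, Bob maintains a set $Y_\sigma\subseteq X_\sigma$, which is empty at the start of the stage. Call $\sigma$ \emph{open} if $|Y_\sigma|<m_c$. A type may become open again as a result of a move by Alice. On each of his turns, Bob proceeds as follows.
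\begin{enumerate}[1.]
\item If there are open types $\sigma$ and $\tau$ of different classes, he chooses an uncoloured link joining some $u\in X_\sigma\setminus Y_\sigma$ to some $v\in X_\tau\setminus Y_\tau$. He gives it colour $c$, adds $u$ to $Y_\sigma$ and adds $v$ to $Y_\tau$.
\item Otherwise the stage ends, and it is still his turn.
\end{enumerate}
The move in rule 1 is legal because both neighbours of the link are uncoloured. All vertices of the sets $Y_\sigma$ see colour $c$.

\paragraph{The rule can be followed.}
Suppose that $r$ rounds of the stage have been completed. Each move by Bob increased $\sum_\sigma|Y_\sigma|$ by two. As the sets are disjoint, each move by Alice decreased this sum by at most one. Moreover, $Y_\sigma$ grows only while $\sigma$ is open, so $|Y_\sigma|\le m_c$ at all times. Therefore
\begin{equation}\label{eq:rounds}
r\le\sum_\sigma|Y_\sigma|\le Rm_c.
\end{equation}
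Alice has removed at most $r$ vertices from $X_\sigma$ during the stage, so every type satisfies
\begin{equation}\label{eq:supply}
|X_\sigma\setminus Y_\sigma|\ge m_{c-1}-Rm_c-m_c=m_c\ge a.
\end{equation}
The number of rounds since the loaded position is at most
\begin{equation}\label{eq:total}
m_0-m_{c-1}+Rm_c\le m_0-m_c.
\end{equation}
Hence at most $2m_0\le2Ba$ links have been coloured since then. By (L2) and~\eqref{eq:supply}, the link required in rule 1 exists. So Bob can always follow the rule, and by~\eqref{eq:rounds} the stage ends after at most $Rm_c$ rounds.

\paragraph{The end of the stage.}
At this point, all open types have the same class. Let $o(c)$ be this class, or an arbitrary class if no type is open. If the class of $\sigma$ is not $o(c)$, then $|Y_\sigma|=m_c$, and Bob replaces $X_\sigma$ by $Y_\sigma$. If the class of $\sigma$ is $o(c)$, he replaces $X_\sigma$ by any subset of size $m_c$, which exists by~\eqref{eq:supply}. Now (a) and (b) hold, and (c) follows from~\eqref{eq:total}.

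\paragraph{The winning move.}
After stage $q$, every colour has an owner. Since $q<k(s+2)$, some class $i$ owns at most $s+1$ colours. Choose $S\subseteq[q]$ with $|S|\le s$ and $c^*\in[q]$ so that all colours owned by $i$ lie in $S\cup\{c^*\}$. By (b), every vertex of $X_{(i,S)}$ sees all colours in $[q]\setminus\{c^*\}$.

Take any $j\ne i$. The sets $X_{(i,S)}$ and $X_{(j,\emptyset)}$ have size $a$ by (a). By (c) and (L2), some link joining them is still uncoloured. Both of its neighbours are uncoloured, so Bob may give it colour $c^*$. Its neighbour in $X_{(i,S)}$ now sees all $q$ colours, and Bob wins.
\end{proof}

\subsection{The opening on an explicit frame}

Put $M=2kwQ^w+1$ and $N=M+RB$. We define a $(k,w)$-frame $G_{k,w}$ as follows.
\begin{itemize}
\item Each forest $F_h$ has $w$ levels and $N$ roots, and every vertex on a level less than $w$ has $N$ children.
\item For every $i$ and every choice of one branch from each $F_h$ with $h\ne i$, the set $T_i$ contains $N$ targets adjacent to the vertices of these branches.
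\item Any two targets in different sets $T_i$ and $T_j$ are joined by $N$ links.
\end{itemize}
This graph does not depend on $q$.

\begin{proposition}\label{prop:explicit}
We have $\chi_g(G_{k,w})\ge k(w(k-1)+2)$.
\end{proposition}

\begin{proof}
Let $1\le q<Q$. For each $h\in[k]$ and each sequence $(c_1,\dots,c_w)\in[q]^w$ in turn, Bob spends $w$ moves on colouring a branch of $F_h$. He gives colour $c_1$ to a fresh root, then colour $c_2$ to a fresh child of that root, and so on. This takes him $kwq^w$ moves, so at most $M$ moves are made in total before his next turn. At every step he chooses among $N>M$ anchors on one level, and Observation~\ref{obs:fresh} shows that one of them is fresh.

We claim that the position on his next turn is $1$-loaded. Let $(i,S)$ be a type. Take a sequence in $[q]^s$ containing every colour of $S$, and cut it into $k-1$ sequences of length $w$, one for each $h\ne i$. Each $F_h$ with $h\ne i$ has a branch coloured by its sequence. The $N$ targets of $T_i$ belonging to this choice of branches see all colours in $S$, and at least $N-M=RB$ of them are uncoloured. This proves (L1). Any two targets in different sets $T_i$ and $T_j$ are still joined by at least $N-M=RB>2B$ uncoloured links, which proves (L2). By Lemma~\ref{lem:loaded}, Bob wins.
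\end{proof}

Together with Lemma~\ref{lem:frames}, the case $w=1$ already shows that Theorem~\ref{thm:DZ} is sharp.

\section{Frames of large girth}\label{sec:girth}

In this section $w=1$, so the constants in~\eqref{eq:constants} satisfy $s=k-1$ and $Q=k(k+1)$. We choose a sparse frame at random and remove its short cycles by the deletion method of \citet{erdos}. We use the Chernoff bound
\begin{equation}\label{eq:chernoff}
\Pr(Z\le\mu/2)\le e^{-\mu/8}
\end{equation}
for a binomial random variable $Z$ with mean $\mu$.

\subsection{The construction}

Put $\lambda=3kQ$ and $p=\lambda^{-(k-1)}$, and fix an integer $K$ with
\begin{equation}\label{eq:K}
pK\ge 8k\lambda+2(RB+\lambda+1).
\end{equation}

\begin{lemma}\label{lem:random}
For every $\gamma\ge3$, there are a positive integer $a$ and a $(k,1)$-frame of girth at least $\gamma$ with the following properties.
\begin{enumerate}[(i)]
\item Each set $A_h$ has size $\lambda a$.
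\item For every $i$ and all sets $U_h\subseteq A_h$ of size $a$, where $h\ne i$, at least $(RB+\lambda)a$ targets in $T_i$ have a neighbour in every $U_h$.
\item For all $i\ne j$ and all sets $X\subseteq T_i$ and $Y\subseteq T_j$ of size $a$, more than $(2B+\lambda)a$ links join $X$ to $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a$ be large and put $n=Ka$. Take sets $A_h$ of size $\lambda a$ and sets $T_i$ of size $n$. For each pair $i<j$, take $16K^2n$ links. Every target in $T_i$ chooses one neighbour in each $A_h$ with $h\ne i$. Every link belonging to the pair $i<j$ chooses one neighbour in $T_i$ and one in $T_j$. All choices are uniform and independent. The result is a $(k,1)$-frame with $Ca$ vertices, where $C$ does not depend on $a$. We show that each of the following events has probability tending to $1$ as $a\to\infty$.

\begin{enumerate}[1.]
\item \emph{For all $i$ and $(U_h)$ as in (ii), more than $pn/2$ targets in $T_i$ have a neighbour in every $U_h$.} For fixed $i$ and $(U_h)$, the number of such targets is binomial with mean $pn$. By~\eqref{eq:chernoff}, \eqref{eq:K} and the union bound, the probability of failure is at most
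\[
k\,2^{k\lambda a}e^{-pKa/8}\le k\,(2/e)^{k\lambda a}.
\]

\item \emph{For all $X$ and $Y$ as in (iii), more than $8n$ links join $X$ to $Y$.} For fixed $X$ and $Y$, the number of such links is binomial with mean $16K^2n(a/n)^2=16n$. The probability of failure is therefore at most $k^24^ne^{-2n}$.

\item \emph{There are at most $a$ cycles of length less than $\gamma$.} Every potential edge is one outcome of a single random choice, and that choice has at least $a$ equally likely outcomes. Consider $\ell$ distinct potential edges. If two of them belong to the same choice, they cannot all be present. Otherwise they are all present with probability at most $a^{-\ell}$. The expected number of cycles of length less than $\gamma$ is thus at most
\[
\sum_{3\le\ell<\gamma}(Ca)^\ell a^{-\ell}=\sum_{3\le\ell<\gamma}C^\ell.
\]
This does not depend on $a$, so the claim follows from Markov's inequality.
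\end{enumerate}

Fix an outcome in which all three events occur. Every cycle contains a target. Select one target from each cycle of length less than $\gamma$, and delete the selected targets together with all links adjacent to them. What remains is a $(k,1)$-frame of girth at least $\gamma$ that satisfies (i).

At most $a$ targets were deleted, and $pn/2-a\ge(RB+\lambda)a$ by~\eqref{eq:K}. This gives (ii). No link joining two remaining targets was deleted, and $8n\ge(2B+\lambda)a$ because $K\ge pK\ge2B+\lambda$. This gives (iii).
\end{proof}

\subsection{The opening}

The next proposition completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:girth}
Every frame $G$ as in Lemma~\ref{lem:random} satisfies $\chi_g(G)\ge k(k+1)$.
\end{proposition}

\begin{proof}
Let $1\le q<Q$. For each $h\in[k]$ and each $c\in[q]$, Bob gives colour $c$ to $a$ fresh anchors in $A_h$. Denote the set of these anchors by $U_{h,c}$. He needs $kqa$ moves, so at most $2kqa+1<\lambda a$ moves are made in total before his next turn. By Observation~\ref{obs:fresh} and Lemma~\ref{lem:random}\,(i), a fresh anchor is available whenever he needs one.

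Consider the position on his next turn, and let $(i,S)$ be a type. As $|S|\le k-1$, there are colours $c_h\in[q]$, for $h\ne i$, that include all colours of $S$. Apply Lemma~\ref{lem:random}\,(ii) to the sets $U_{h,c_h}$. It yields at least $(RB+\lambda)a$ targets in $T_i$ that see all colours in $S$. Fewer than $\lambda a$ vertices are coloured, so (L1) holds. For the same reason, Lemma~\ref{lem:random}\,(iii) implies (L2). The position is $a$-loaded, and Bob wins by Lemma~\ref{lem:loaded}.
\end{proof}

\section{A strategy for Alice}\label{sec:alice}

\subsection{The Bob marking game}

Let $<$ be a linear order on the vertices of a graph $H$. For a vertex $v$, let $D(v)$ be the set of vertices $u<v$ that are adjacent to $v$ or have a common neighbour $x>v$ with $v$. The \emph{two-colouring number} $\col_2(H)$ is the minimum of $1+\max_v|D(v)|$ over all such orders. The following fact is well known.

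\begin{observation}\label{obs:treewidth}
If $H$ has treewidth at most $w$, then $\col_2(H)\le w+1$.
\end{observation}

\begin{proof}
Take $H'$ and its order as in Section~\ref{sec:frames}. If $u<v<x$ and both $u$ and $v$ are adjacent to $x$, then $uv$ is an edge of $H'$. So every vertex of $D(v)$ is an earlier neighbour of $v$ in $H'$, and there are at most $w$ of these.
\end{proof}

The rule and the counting argument in the next lemma go back to \citet{kt94}. We apply them to the Bob marking game, in which Alice's own marks do not count against her.

\begin{lemma}\label{lem:reactive}
If $\col_2(H)\le w+1$, then $H$ is $(w+2)$-reactive.
\end{lemma}

\begin{proof}
Fix an order with $|D(v)|\le w$ for all $v$. When Bob marks a vertex $x$, Alice marks the least unmarked neighbour of $x$ that precedes $x$. If there is none, she marks any unmarked vertex.

Consider the position after a move by Alice, and let $v$ be unmarked. We map the blue neighbours of $v$ into $D(v)$. A blue neighbour $x<v$ is mapped to itself. Now let $x>v$ be a blue neighbour. When Bob marked $x$, the vertex $v$ was an unmarked earlier neighbour of $x$, so Alice replied by marking a neighbour $u\le v$ of $x$. As $v$ is still unmarked, we have $u<v$ and hence $u\in D(v)$. We map $x$ to $u$.

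Images of the first kind are blue. Images of the second kind are red and were marked on different turns. The map is therefore injective, and $v$ has at most $w$ blue neighbours.

It follows that after a move by Bob, every unmarked vertex has at most $w+1$ blue neighbours. If some unmarked vertex has exactly $w+1$, then Alice's reply marks it, since otherwise the bound just proved would fail after her move.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Observation~\ref{obs:treewidth} and Lemma~\ref{lem:reactive}, the class in (i) is contained in the class in (ii), which is contained in the class in (iii). Theorem~\ref{thm:bradshaw} with $t=w+2$ gives the upper bound $k(w(k-1)+2)$ in case (iii), and hence in all three cases. By Lemma~\ref{lem:frames} and Proposition~\ref{prop:explicit}, the graph $G_{k,w}$ attains this bound in case (i), and hence in all three cases.
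\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:planar}]
\citet{dvorak} proved that $\col_2(H)\le8$ for every planar graph $H$. Apply Theorem~\ref{thm:general}\,(ii) with $w=7$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:star}]
Star colourings are acyclic, so the upper bound follows from Theorem~\ref{thm:DZ}. For the lower bound, take $G_{k-1,1}$, whose game chromatic number is at least $k(k-1)$ by Proposition~\ref{prop:explicit}. Put $A_i\cup T_i$ into class $i$ for $i\in[k-1]$, and put all links into class $k$. This colouring is proper.

In a bicoloured subgraph that avoids class $k$, every edge contains a target, and every target has degree $1$. In a bicoloured subgraph that contains class $k$, every edge contains a link, and every link has degree at most $1$. In both cases each edge has an end of degree $1$, so the subgraph is a disjoint union of stars.
\end{proof}

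\section{Further work}\label{sec:further}

Our construction needs a third class in which to place a link, and so it does not cover $k=2$. Observation~\ref{obs:treewidth}, Lemma~\ref{lem:reactive} and Theorem~\ref{thm:bradshaw} still give $\chi_g\le2w+4$ for bipartite graphs of treewidth at most $w$. For forests, however, the true maximum is $4$.

\begin{problem}
For $w\ge2$, determine the largest game chromatic number of a bipartite graph of treewidth at most $w$.
\end{problem}

The subgraphs between two classes of a frame are very simple, but the frames used here contain subdivisions of large complete bipartite graphs. They therefore give no new lower bound for planar graphs or for graphs of small treewidth. They are also very large, and we have not tried to minimise their order.

\begin{problem}
How few vertices can a graph with $\chi_a=k$ and $\chi_g=k(k+1)$ have? In particular, what is the smallest acyclically $3$-colourable graph with game chromatic number $12$?
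\end{problem}

Lastly, the two bounds in Corollary~\ref{cor:star} differ by $2k$.

\begin{problem}
Determine the exact maximum of $\chi_g$ over the graphs with a star $k$-colouring.
\end{problem}

\end{document}
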